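\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\numberwithin{defn}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ls}{\mathscr{L}_s}
\newcommand{\Lsm}{\mathscr{L}_{s/2}}
\newcommand{\F}{\mathscr{F}}

\begin{document}

\title[The fractional thin film equation]{On the existence theorem for the
fractional thin film equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Segatti and V\'azquez on the existence
of nonnegative weak solutions to
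$\partial_t u=\div(u\nabla(-\Delta)^s u)$ in $\Rd$, $0<s<1$, with conservation
of mass and with the entropy and energy estimates. We mollify the pressure and
leave the mobility as it is. The approximate problem is then a Lipschitz
ordinary differential equation, its solutions are nonnegative and conserve mass
by construction, and a single limit has to be taken. No moment of the initial
datum is assumed to be finite.
\end{abstract}

\maketitle

\section{\bf Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{eq:prob}
\begin{cases}
\partial_t u=\div(u\nabla p) &\text{in } \Rd\times(0,\infty),\\
p=\Ls u &\text{in } \Rd\times(0,\infty),\\
u(\cdot,0)=u_0 &\text{in } \Rd,
\end{cases}
\end{equation}
where $d\ge1$, $s\in(0,1)$ and $\Ls=(-\Delta)^s$. The endpoints $s=0$ and
$s=1$ are the Porous Medium and the Thin Film equations. In one dimension,
models of this type were studied by Imbert and Mellet \cite{IM}, in connection
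with hydraulic fractures, and by Tarhini \cite{Ta}.

The basic result in $\Rd$ is the Existence Theorem of Segatti and V\'azquez
\cite[Theorem 3.1]{SV}, on which their study of the long time behaviour is
built. It states that every nonnegative datum in $H^s(\Rd)$ with finite entropy
generates a nonnegative weak solution which conserves mass and dissipates
entropy and energy. Following Bernis and Friedman \cite{BF}, they make the
mobility positive and bounded. They solve a time-discrete problem in a ball by
the Leray--Schauder theorem and fractional elliptic regularity, and remove four
parameters in turn. Sign and mass are recovered at the end by separate
arguments.

A second approach is due to Lisini \cite{Li}, who treats all $s>0$ by
minimizing movements in the Wasserstein space. It relies on the evolution
variational inequalities of \cite{AGS} and on the flow interchange technique.
His theorem requires a finite second moment, and does not include the energy
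estimate with identified flux, \eqref{eq:energy}--\eqref{eq:xi} below. In
bounded domains, power mobilities are treated in \cite{DLST} by a Galerkin
scheme and three further approximations; see also \cite{ST}.

Our aim is to prove the whole Existence Theorem by elementary means. We use the
single approximation
\begin{equation}\label{eq:approx}
\partial_t u_\eps=\div(u_\eps\nabla p_\eps),\qquad
p_\eps=\rho_\eps*\Ls(\rho_\eps*u_\eps),\qquad u_\eps(0)=u_0,
\end{equation}
where $\rho_\eps$ is a mollifier. This is solved along characteristics by
Picard's theorem. The energy estimate is the chain rule, and the entropy
estimate is Liouville's formula for the Jacobian. The one obstacle is that
these estimates give regularity for $\rho_\eps*u_\eps$, whereas the flux
contains $u_\eps$. We remove it by choosing a mollifier with
$|z||\nabla\rho(z)|\le C\rho(z)$, for which the relevant commutator has a
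pointwise bound (Lemma \ref{lem:comm}). Apart from textbook analysis, only the
Sobolev and Rellich embeddings are used.

The scheme has a history. For $s=0$ it is that of Lions and Mas-Gallic
\cite{LM}, who also use the entropy to gain compactness. It is now called the
blob method \cite{CCP}, and a particle approximation of a fourth order equation
is given in \cite{EF}. The idea of controlling a commutator through a pointwise
bound on the gradient of the kernel appears in the work of Elbar, Perthame and
Skrzeczkowski \cite{EPS} on the Cahn--Hilliard equation, who trace it to papers
on the Landau equation. What we add is the observation that these tools suffice
for \eqref{eq:prob}, together with a weight (Lemma \ref{lem:weight}) that takes
the place of any moment assumption.

\medskip
\noindent{\sc Outline of results.}
Section \ref{sec:prelim} contains the two lemmas just mentioned. The theorem is
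stated and proved in Section \ref{sec:existence}. Section \ref{sec:statement},
which is not needed for the proof, justifies our reading of two points in the
original statement. We close with two open questions.

\section{\bf Preliminary Material}\label{sec:prelim}

The operator $\Ls$ is the Fourier multiplier with symbol $|\zeta|^{2s}$.
Integrals with no domain indicated are over $\Rd$, and $\|\cdot\|_q$ is the
norm of $L^q(\Rd)$. We write $Q_T=\Rd\times(0,T)$, $Q=Q_\infty$, and
\[
\F(f)=\int f\log f,\qquad E(f)=\tfrac12\|\Lsm f\|_2^2,\qquad
D(f)=\|\Lsm\nabla f\|_2^2 .
\]
Splitting the frequencies at $|\zeta|=1$ gives
\begin{equation}\label{eq:low}
\|f\|_{H^s}^2\le C\big(\|f\|_1^2+E(f)\big).
\end{equation}
On a cube $I$, the space $H^s(I)$ with the Gagliardo norm embeds compactly in
$L^1(I)$, and continuously in $L^q(I)$ for some $q=q(d,s)>2$; see
\cite[Sections 6 and 7]{DPV}. Summing over the cubes $I_k=k+[0,1)^d$,
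$k\in\mathbb Z^d$, we get
\begin{equation}\label{eq:sob}
\|f\|_q^2\le\sum_k\|f\|_{L^q(I_k)}^2\le C\|f\|_{H^s(\Rd)}^2 .
\end{equation}

\subsection{The mollifier}
We fix
\[
\rho(z)=c_0(1+|z|^2)^{-d-1},\qquad \rho_\eps(z)=\eps^{-d}\rho(z/\eps),
\qquad 0<\eps\le1,
\]
with $c_0$ such that $\int\rho=1$. This kernel is positive and even, it belongs
to $H^m(\Rd)$ for all $m$, and $c_1:=\int|z|\rho$ is finite. Differentiation
shows that
\begin{equation}\label{eq:kernel}
|z|\,|\nabla\rho_\eps(z)|\le 2(d+1)\rho_\eps(z).
\end{equation}
If $\psi$ is $L$-Lipschitz, then so is $\rho_\eps*\psi$, and
$|\rho_\eps*\psi-\psi|\le c_1L\eps$.

\begin{lemma}\label{lem:comm}
Let $0\le f\in L^1(\Rd)$ and let $\psi$ be a bounded $L$-Lipschitz vector
field. Set $v=\rho_\eps*f$, $\psi_\eps=\rho_\eps*\psi$ and
$G=\rho_\eps*(f\psi_\eps)$. Then
\[
\|G-v\psi\|_1\le 2c_1L\eps\|f\|_1,\qquad
|\div G|\le\|\psi\|_\infty|\nabla v|+2(d+1)L\,v .
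\]
\end{lemma}

\begin{proof}
For the first bound, integrate $|\psi_\eps(y)-\psi(x)|\le L(c_1\eps+|x-y|)$
against $\rho_\eps(x-y)f(y)\dd x\dd y$. For the second, apply
\eqref{eq:kernel} in
\[
\div G(x)=\psi_\eps(x)\cdot\nabla v(x)
+\int\nabla\rho_\eps(x-y)\cdot\big(\psi_\eps(y)-\psi_\eps(x)\big)f(y)\dd y .
\qedhere
\]
\end{proof}

\subsection{A weight adapted to the datum}
Suppose that
\begin{equation}\label{eq:data}
u_0\ge0,\qquad u_0\in H^s(\Rd),\qquad u_0\log u_0\in L^1(\Rd).
\end{equation}
The mass $M=\int u_0$ is finite, because $z\le|z\log z|+ez^2$ for $z\ge0$. We
leave aside the trivial case $M=0$. If $u_0$ has a finite first moment, the
next lemma holds with $V=(1+|x|)^{1/2}$ and its proof can be skipped.

\begin{lemma}\label{lem:weight}
Under \eqref{eq:data} there is $V:\Rd\to[1,\infty)$, with bounded sublevel
sets, such that $V^2$ is $1$-Lipschitz and $Vu_0,\ e^{-V}\in L^1(\Rd)$.
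\end{lemma}

\begin{proof}
Let $m_k=\int_{I_k}u_0$ and $a_k=\|u_0\|_{L^q(I_k)}$, and keep only the indices
with $m_k>0$. Since $\log z\le z$,
\[
\int_{I_k}u_0\log\frac{m_k\,u_0^{q-1}}{a_k^q}\le m_k,\qquad
m_k\log\frac{a_k^2}{m_k}\le a_k^2 .
\]
Adding $q/2$ times the second inequality to the first eliminates $\log a_k$:
\[
\Big(\frac q2-1\Big)m_k\log\frac1{m_k}
\le m_k+\frac q2\,a_k^2-(q-1)\int_{I_k}u_0\log u_0 .
\]
The right-hand side is summable by \eqref{eq:sob} and \eqref{eq:data}. Hence
the numbers $\ell_k=1+2\log(M/m_k)\ge1$ satisfy $\sum_k m_k\ell_k<\infty$.
Define
\[
V(x)=\inf_k\big(\ell_k^2+|x-k|\big)^{1/2}.
\]
Then $V\ge1$ and $V^2$ is $1$-Lipschitz. The sublevel sets are bounded, as only
finitely many $\ell_k$ lie below a given level. On $I_k$ we have
$V\le\ell_k+d^{1/4}$, so $Vu_0\in L^1$. Finally,
$e^{-V(x)}\le\sum_k\frac{m_k}{M}e^{-\frac12|x-k|^{1/2}}$, which is integrable.
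\end{proof}

We shall use the weight together with the elementary inequality
\begin{equation}\label{eq:young}
z\log z+Vz+e^{-V}\ge0\qquad\text{for all } z\ge0 .
\end{equation}

\section{\bf Existence of a weak solution}\label{sec:existence}

\begin{defn}\label{def:weak}
A weak solution of \eqref{eq:prob} is a function $u\ge0$ such that
\begin{enumerate}
\item $u\in L^\infty(0,\infty;H^s(\Rd))$;
\item $u\in L^2(0,T;H^{1+s}(\Rd))$ and $p=\Ls u\in L^2(0,T;H^{1-s}(\Rd))$ for
all $T<\infty$;
\item for all $\vf\in C_c^\infty(\Rd\times[0,\infty))$,
\begin{equation}\label{eq:weak}
-\iint_Q\big(u\,\partial_t\vf+pu\,\Delta\vf+p\nabla u\cdot\nabla\vf\big)
=\int u_0\,\vf(\cdot,0).
\end{equation}
\end{enumerate}
\end{defn}

\begin{theor}[Segatti--V\'azquez]\label{th:main}
Let $d\ge1$, $s\in(0,1)$, and let $u_0$ satisfy \eqref{eq:data}. There are a
weak solution $u$ of \eqref{eq:prob} and a vector field $\xi\in L^2(Q;\Rd)$
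with the following properties, for every $t\ge0$.
\begin{enumerate}
\item {\sl Mass Conservation:}
\begin{equation}\label{eq:mass}
\int u(t)=\int u_0 .
\end{equation}
\item {\sl Entropy Estimate:}
\begin{equation}\label{eq:entropy}
\F(u(t))+\int_0^tD(u(r))\dd r\le\F(u_0).
\end{equation}
\item {\sl Energy Estimate:}
\begin{equation}\label{eq:energy}
E(u(t))+\iint_{Q_t}|\xi|^2\le E(u_0),
\end{equation}
where
\begin{equation}\label{eq:xi}
\nabla(up)-p\nabla u=u^{1/2}\xi\qquad\text{a.e. in } Q.
\end{equation}
\end{enumerate}
\end{theor}

\noindent{\bf Remark on the statement.}
In \cite{SV} the $L^2$ conditions in Definition \ref{def:weak}(2) are printed
on $(0,+\infty)$ but proved on bounded intervals. The entropy hypothesis is
printed as $\F(u_0)<+\infty$, which we read as convergence of the integral.
Both readings are forced: by Proposition \ref{prop:sharp}, the theorem is false
if one allows $T=\infty$ or $\F(u_0)=-\infty$.

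\subsection{The approximate problem}
Let $\mu=u_0\dd x$ and $W=\rho_\eps*\Ls\rho_\eps$. The kernel $W$ is even and
lies in every $H^m(\Rd)$, so it is bounded together with all its derivatives.
As in the classical theory of mean field equations \cite{Do}, we consider
\begin{equation}\label{eq:ode}
\dot X_t(x)=-\int\nabla W\big(X_t(x)-X_t(y)\big)\dd\mu(y),\qquad X_0(x)=x .
\end{equation}
This is an ordinary differential equation for $X_t-\mathrm{id}$ in the Banach
space $C_b(\Rd;\Rd)$. Its right-hand side is Lipschitz with constant
$2M\|\nabla^2W\|_\infty$, so Picard's theorem gives a global $C^1$ solution.

The function $p_\eps(x,t)=\int W(x-X_t(y))\dd\mu(y)$ has bounded continuous
space derivatives of all orders, and \eqref{eq:ode} says that $X_t$ is the flow
of $-\nabla p_\eps$. Thus $X_t$ is a diffeomorphism, and its Jacobian $J_t$ is
given by Liouville's formula
\begin{equation}\label{eq:liouville}
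\log J_t(x)=-\int_0^t\Delta p_\eps(X_r(x),r)\dd r .
\end{equation}
Let $u_\eps(t)$ be the density of the image of $\mu$ under $X_t$, and let
$v_\eps$ be its mollification:
\begin{gather*}
u_\eps(X_t(x),t)=u_0(x)/J_t(x),\\
v_\eps(x,t)=(\rho_\eps*u_\eps)(x,t)=\int\rho_\eps(x-X_t(y))\dd\mu(y).
\end{gather*}
Then $u_\eps\ge0$, $v_\eps>0$, and both have mass $M$. Moreover $v_\eps(t)$
lies in every $H^m(\Rd)$, and $p_\eps=W*u_\eps=\rho_\eps*\Ls v_\eps$, as in
\eqref{eq:approx}. Differentiating the formula for $v_\eps$ in time, we find
\begin{equation}\label{eq:cont}
\partial_tv_\eps=\div\big(v_\eps^{1/2}\xi_\eps\big),\qquad\text{where}\quad
\xi_\eps:=v_\eps^{-1/2}\,\rho_\eps*(u_\eps\nabla p_\eps).
\end{equation}

\subsection{Uniform estimates: Energy, Tails and Entropy}
Below, $C$ and $C_T$ may depend on $d$, $s$, $u_0$, and $C_T$ also on $T$. They
do not depend on $\eps$.

\medskip
\noindent{\bf Energy Estimate.}
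We have
\[
E(v_\eps(t))=\frac12\int u_\eps p_\eps
=\frac12\iint W\big(X_t(x)-X_t(y)\big)\dd\mu(x)\dd\mu(y).
\]
As $W$ is even, the time derivative of this expression is
$-\int|\dot X_t|^2\dd\mu$. Therefore
\begin{equation}\label{eq:energy_eps}
E(v_\eps(t))+\int_0^t\!\!\int|\dot X_r|^2\dd\mu\dd r
=E(\rho_\eps*u_0)\le E(u_0).
\end{equation}
The Cauchy--Schwarz inequality gives
$|\xi_\eps|^2\le\rho_\eps*(u_\eps|\nabla p_\eps|^2)$ (a standard step, cf.\
\cite[Section 8.1]{AGS}), whence
\begin{equation}\label{eq:xi_eps}
\int|\xi_\eps(t)|^2\le\int u_\eps|\nabla p_\eps|^2=\int|\dot X_t|^2\dd\mu .
\end{equation}
In view of \eqref{eq:low}, we conclude that
\begin{equation}\label{eq:bound1}
\sup_{t\ge0}\|v_\eps(t)\|_{H^s}+\|\xi_\eps\|_{L^2(Q)}\le C .
\end{equation}

\medskip
\noindent{\bf Tail Estimate.}
Let $\phi$ be $L$-Lipschitz with $\phi u_0\in L^1$. Then
$\int\phi\,v_\eps(t)=\int(\rho_\eps*\phi)(X_t)\dd\mu$, so by
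\eqref{eq:energy_eps}
\begin{equation}\label{eq:holder}
\Big|\int\phi\,\big(v_\eps(t)-v_\eps(r)\big)\Big|
\le L\int|X_t-X_r|\dd\mu\le L\big(ME(u_0)|t-r|\big)^{1/2}.
\end{equation}
Also $|\int\phi\,(v_\eps(0)-u_0)|\le c_1LM\eps$. For $R\ge1$ we take
$\phi=(V-R)_+$, which is $\frac1{2R}$-Lipschitz because $V^2$ is $1$-Lipschitz.
This gives
\begin{equation}\label{eq:tail}
\int(V-R)_+\,v_\eps(t)\le\int(V-R)_+\,u_0+\frac{C_T}{R},\qquad 0\le t\le T .
\end{equation}
In particular, the choice $R=1$ shows that $\int Vv_\eps(t)\le C_T$.

\medskip
\noindent{\bf Entropy Estimate.}
By the change of variables $X_t$ we have
$\F(u_\eps(t))=\F(u_0)-\int\log J_t\dd\mu$. All these integrals converge
absolutely, since $\log J_t$ is bounded. By \eqref{eq:liouville},
\[
\int\log J_t\dd\mu=-\iint_{Q_t}u_\eps\Delta p_\eps
=-\iint_{Q_t}v_\eps\Delta\Ls v_\eps=\int_0^tD(v_\eps)\dd r .
\]
Jensen's inequality gives $\F(v_\eps(t))\le\F(u_\eps(t))$, and so
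\begin{equation}\label{eq:entropy_eps}
\F(v_\eps(t))+\int_0^tD(v_\eps)\dd r\le\F(u_0).
\end{equation}
By \eqref{eq:young},
$\F(v_\eps(T))\ge-\int Vv_\eps(T)-\int e^{-V}\ge-C_T$. Together with
\eqref{eq:bound1}, this yields
\begin{equation}\label{eq:bound2}
\|v_\eps\|_{L^2(0,T;H^{1+s})}\le C_T .
\end{equation}

\subsection{Passage to the limit: Proof of Theorem \ref{th:main}}
\

\smallskip
\noindent{\sc Step 1. Compactness.}
Fix $t\ge0$. Outside the bounded set $\{V\le2R\}$ we have $V\le2(V-R)_+$. Hence
\eqref{eq:tail} shows that $\int_{\{V>2R\}}Vv_\eps(t)\to0$ as $R\to\infty$,
uniformly in $\eps$. By \eqref{eq:bound1} and the Rellich embedding, the family
$\{v_\eps(t)\}_\eps$ is therefore relatively compact in $L^1(V\dd x)$.

Choose a sequence $\eps\to0$ along which $\xi_\eps\rightharpoonup\xi$ in
$L^2(Q)$ and $v_\eps(t)$ converges in $L^1(V\dd x)$ for every rational $t$. By
\eqref{eq:holder}, $\int\phi\,v_\eps(t)$ then converges for all $t\ge0$ and all
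$\phi\in C_c^\infty(\Rd)$. So $v_\eps(t)$ has only one cluster point, and
\begin{equation}\label{eq:conv1}
v_\eps(t)\to u(t)\quad\text{in } L^1(V\dd x),\qquad\text{for every } t\ge0 .
\end{equation}
As $V\ge1$, the limit is nonnegative and satisfies \eqref{eq:mass}.

By \eqref{eq:bound1}, the convergence \eqref{eq:conv1} also holds weakly in
$H^s$. It holds strongly in $L^2$, by \eqref{eq:sob} and interpolation between
$L^1$ and $L^q$. Dominated convergence in time now gives $v_\eps\to u$ in
$L^1(Q_T)\cap L^2(Q_T)$. By \eqref{eq:bound2}, $v_\eps\rightharpoonup u$ in
$L^2(0,T;H^{1+s})$. Thus $u$ and $p=\Ls u$ have the regularity required in
Definition \ref{def:weak}. Finally,
\begin{equation}\label{eq:conv2}
v_\eps^{1/2}\to u^{1/2}\quad\text{and}\quad\Ls v_\eps\to p
\qquad\text{strongly in } L^2(Q_T).
\end{equation}
The first limit follows from $|a^{1/2}-b^{1/2}|^2\le|a-b|$. The second follows
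by interpolation between $L^2(Q_T)$ and $L^2(0,T;H^{1+s})$, since $2s<1+s$.

\medskip
\noindent{\sc Step 2. The flux and the equation.}
Let $\psi\in C_c^\infty(\Rd\times[0,T);\Rd)$ and set
$G_\eps=\rho_\eps*\big(u_\eps(\rho_\eps*\psi)\big)$. Recall that
$v_\eps^{1/2}\xi_\eps=\rho_\eps*\big(u_\eps(\rho_\eps*\nabla\Ls v_\eps)\big)$.
We move both convolutions to the other factor and integrate by parts:
\begin{equation}\label{eq:dual}
\iint_{Q_T}v_\eps^{1/2}\xi_\eps\cdot\psi
=\iint_{Q_T}\nabla\Ls v_\eps\cdot G_\eps
=-\iint_{Q_T}\Ls v_\eps\,\div G_\eps .
\end{equation}
By Lemma \ref{lem:comm} and \eqref{eq:bound2}, $G_\eps\to u\psi$ in $L^1(Q_T)$
and $\div G_\eps$ is bounded in $L^2(Q_T)$. Hence
$\div G_\eps\rightharpoonup\div(u\psi)$ in $L^2(Q_T)$. By \eqref{eq:conv2}, the
first and the last integral in \eqref{eq:dual} each pair a strongly convergent
sequence with a weakly convergent one. We obtain
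\begin{equation}\label{eq:flux}
\iint_Qu^{1/2}\xi\cdot\psi=-\iint_Q\big(pu\,\div\psi+p\nabla u\cdot\psi\big).
\end{equation}
This means that the distribution $\nabla(up)$ is the function
$p\nabla u+u^{1/2}\xi\in L^1(Q_T)$, which is \eqref{eq:xi}.

Next we test \eqref{eq:cont} with $\vf\in C_c^\infty(\Rd\times[0,\infty))$ and
let $\eps\to0$. Since $v_\eps(0)=\rho_\eps*u_0$, we get
\[
-\iint_Qu\,\partial_t\vf+\iint_Qu^{1/2}\xi\cdot\nabla\vf
=\int u_0\,\vf(\cdot,0).
\]
By \eqref{eq:flux} with $\psi=\nabla\vf$, this is \eqref{eq:weak}.

\medskip
\noindent{\sc Step 3. The estimates.}
Inequality \eqref{eq:energy} follows from \eqref{eq:energy_eps} and
\eqref{eq:xi_eps} by weak lower semicontinuity of norms. The dissipation term
in \eqref{eq:entropy_eps} is handled in the same way. For the entropy, fix $t$
and pass to a subsequence along which $v_\eps(t)\to u(t)$ almost everywhere. By
\eqref{eq:young}, Fatou's lemma applies to
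$v_\eps\log v_\eps+Vv_\eps+e^{-V}$. Since $\int Vv_\eps(t)\to\int Vu(t)$ by
\eqref{eq:conv1}, it gives $\F(u(t))\le\liminf\F(v_\eps(t))$. This proves
\eqref{eq:entropy}, and the theorem. \qed

\section{\bf Two comments on the statement}\label{sec:statement}

Here we prove the claims made in the remark after Theorem \ref{th:main}.

\begin{prop}\label{prop:sharp}
Let $s\in(0,1)$.
\begin{enumerate}
\item[(i)] If a weak solution belongs to $L^2(0,\infty;H^{1+s}(\Rd))$, then its
datum $u_0\ge0$ vanishes.
\item[(ii)] There is a nonnegative $u_0\in L^1(\R^4)\cap H^s(\R^4)$, with
$\F(u_0)=-\infty$, for which no weak solution exists.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\eta\in C_c^\infty([0,1))$ with $\eta(0)=1$.

(i) In this case $u$, $\nabla u$ and $p$ lie in $L^2(Q)$. Take
$\vf=\eta(t/T)\phi(x/R)$ in \eqref{eq:weak}, where
$0\le\phi\in C_c^\infty(\Rd)$ equals $1$ on $B_1(0)$ and $R\ge1$. The
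Cauchy--Schwarz inequality gives
\[
\int_{B_R(0)}u_0\le CR^{d/2}T^{-1/2}+C/R .
\]
Let $T\to\infty$ and then $R\to\infty$.

(ii) For $k\ge3$ let $x_k=3ke_1$ and
\[
m_k=k^{-1}(\log k)^{-5/4},\qquad r_k=m_k^{1/(4+2s)},\qquad
R_k=m_k^{1/(6+2s)} .
\]
Then $\sum m_k<\infty$ and $r_k<R_k<1$. With $0\le\chi\in C_c^\infty(B_1(0))$
of integral one, put
\[
u_0(x)=\sum_km_kr_k^{-4}\chi\big((x-x_k)/r_k\big).
\]
The $k$-th term has mass $m_k$ and squared $H^s$ norm at most
$Cm_k^2r_k^{-4-2s}=Cm_k$. Nonnegative functions with disjoint supports have
nonpositive scalar product for the Gagliardo norm. Hence $u_0\in L^1\cap H^s$.

Suppose that $u$ is a weak solution, and set, with $B^k=B_1(x_k)$,
\[
N_k(t)=\|u\|_{L^{4/(1-s)}(B^k)}+\|\nabla u\|_{L^{4/(2-s)}(B^k)}
+\|p\|_{L^{4/(1+s)}(B^k)} .
\]
The exponents are the Sobolev exponents of $H^{1+s}$, $H^s$ and $H^{1-s}$ in
dimension four. The balls are disjoint, so
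$\sum_k\int_0^1N_k^2\dd t<\infty$.

Let $\phi\ge0$ be compactly supported in $B_1(0)$, smooth away from the origin,
and equal to $|\log|x||^{1/4}$ near it. There
$|\nabla^2\phi|\le C|x|^{-2}|\log|x||^{-3/4}$, so $\phi\in H^2(\R^4)$. For
$\phi_k(x)=\phi((x-x_k)/R_k)$, scaling gives
\[
\|\Delta\phi_k\|_2+\|\nabla\phi_k\|_4\le C,\qquad
\|\phi_k\|_{4/(3+s)}\le CR_k^{3+s}=Cm_k^{1/2}.
\]
By approximation in $H^2$ we may take $\vf=\eta(t)\phi_k(x)$ in
\eqref{eq:weak}. H\"older's inequality yields
\[
\int u_0\phi_k\le C\int_0^1\big(m_k^{1/2}N_k+N_k^2\big)\dd t,
\]
and the right-hand side is summable in $k$. But for large $k$
\[
\int u_0\phi_k\ge m_k\big(\log(R_k/r_k)\big)^{1/4}\ge\frac{c}{k\log k}
\]
with $c>0$, a contradiction. Finally, $(u_0\log u_0)_+\le u_0^2$ is integrable,
so Theorem \ref{th:main} forces $\F(u_0)=-\infty$.
\end{proof}

\section{\bf Open problems}

\noindent$\bullet$ {\sc Selection of a solution.}
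We obtain convergence only along a sequence. We do not know whether the whole
family $v_\eps$ converges, or whether its limits agree with the solutions built
in \cite{SV} and \cite{Li}.

\medskip
\noindent$\bullet$ {\sc Other mobilities.}
The reduction to \eqref{eq:ode} uses the linearity of the mobility. We do not
know a construction of comparable length for the power mobilities of
\cite{DLST}.

\end{document}
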